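\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Short Time Quantum AC Response of Nanomagnets\\ with All Dipolar Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We treat the short-time relaxation of a saturated ellipsoid of tunneling nanomagnets in an AC biasing field, without factorizing the two-molecule distribution. When the resonance is narrow compared with the dipolar energy, the magnetization obeys an exact scaling law, the same for every lattice. The factorized theory gives the first two terms of the scaling function. For a sinusoidal drive and a Lorentzian nuclear line, we prove that its third term is wrong for all but a discrete set of amplitudes. Beyond the crossover we prove power-law bounds, exact exponents for a family of waveforms, and a sum rule by which correlations cancel the demagnetizing shift on the reversed molecules. The square-root exponent itself is not proved.
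\end{abstract}

\section{INTRODUCTION}

Below about $0.4$ K, crystals of Fe-8 relax at a rate independent of temperature\cite{San}, and their magnetization leaves saturation as the square root of time\cite{Ohm}. Prokof'ev and Stamp\cite{PS} traced this to two effects. Nuclear spins open a tunneling window of width $\xi_0$, and the dipolar fields of reversed molecules, of scale $E_D$, move other molecules in and out of it. Rose and Stamp\cite{RS} added an AC bias of amplitude $A$. For an ellipsoid they obtained a closed equation for $\bar M=M/M_0$, their Eq.~(10). It gives an initial rate of order $\Delta^2/A$, with $\Delta$ the tunneling matrix element, and a crossover to the square root at $1-\bar M\sim A/E_D$.

Both papers factorize the two-molecule distribution $P^{(2)}$, on the ground that reversed molecules are dilute. Simulations have since supported the square root for spheres\cite{Cuc,VG}, and other closures have been developed for saturated and annealed samples\cite{VG,FA}. Correlation effects have also been reported\cite{Ohm,LVG}, but we know of no treatment that controls them. Diluteness does not do so. Each reversed molecule detunes about $E_D/A$ others, so at the crossover the detuned regions overlap, however small $1-\bar M$ may be.

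Here we keep all correlations. We find the exact short-time law, show that Eq.~(10) of Ref.~\cite{RS} differs from it even as $1-\bar M\to0$, and bound it beyond the crossover.

Consider $N$ molecules on a Bravais lattice with cells of unit volume, filling an ellipsoid with demagnetizing factor $N_z$ along the easy axis. Let $\eta_x=1$ if the molecule at $x$ is reversed and $\eta_x=0$ otherwise; initially all $\eta_x=0$. The bias, apart from the AC field, is
\begin{equation}
\xi_x=b_x+E_D\sum_{y\ne x}K(x-y)\eta_y,\qquad K(x)=\frac{\Omega}{|x|^3},\quad \Omega=1-3\cos^2\theta .
\label{bias}
\end{equation}
A static field tunes the saturated crystal to resonance. We assume that the sample average of $\min(1,|b_x|/\xi_0)$ tends to zero, as it does in a sufficiently large ellipsoid. Like Eq.~(10) of Ref.~\cite{RS}, this leaves out static hyperfine broadening.

Each molecule flips, in either direction, at the rate
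\begin{equation}
W=\frac{\Delta^2}{\xi_0}\,w(\xi_x/\xi_0,s),\qquad s=\frac{E_D\Delta^2}{\xi_0^2}\,t .
\label{rate}
\end{equation}
We require only that $0\le w\le1$ and that $w(u,s)$ be Lipschitz in $u$, uniformly in $s$. With $\alpha=A/\xi_0$, one may take $w=e^{-|u+\alpha\cos\tilde\omega s|}$ at any scaled frequency $\tilde\omega$, or its cycle average, or the rate for another waveform. For a Lorentzian nuclear line the cycle average is
\begin{equation}
w(u)={\rm Re}\,[(1+iu)^2+\alpha^2]^{-1/2},
\label{lor}
\end{equation}
which reduces to the rate $W=\Delta^2/\sqrt{A^2-\xi^2}$ of Ref.~\cite{RS} when $A\gg\xi_0$. The master equation of Refs.~\cite{PS,RS} is the first member of the hierarchy for this Markov process. We study the full process as $\epsilon=\xi_0/E_D\to0$ at fixed $w$ and $s$.

\section{THE MASTER EQUATION IN THE SCALING LIMIT}

Measure lengths in units of $\epsilon^{-1/3}$ and biases in units of $\xi_0$. Then (\ref{bias}) holds with $E_D=1$, a cell has volume $\epsilon$, and the sample has volume $V=N\epsilon$. Let ``attempts'' $(x,s,v)$ form a Poisson process of unit density in $\mathbb R^3\times[0,\infty)\times[0,1]$. We realize (\ref{rate}) by letting an attempt flip the molecule in its cell when $v\le w$, with the bias evaluated just before the attempt.

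The same attempts drive a continuum process. It is a point set $\mu_s\subset\mathbb R^3$ of density $\nu(s)$, empty at $s=0$. An attempt adds the point $x$ when $v\le w(\phi_s(x),s)$, where
\begin{equation}
\phi_s(x)=c\,\nu(s)+\Phi\mu_s(x),\qquad
\Phi\mu(x)=\lim_{R\to\infty}\sum_{y\in\mu,\ |y-x|\le R}K(x-y),
\label{field}
\end{equation}
and $c=4\pi(N_z-\frac13)$. Thus $\dot\nu=\langle w(\phi_s(0),s)\rangle$. We write $B_R$ for the ball of radius $R$ about the origin and $\|X\|^2=\langle X^2\rangle$. The letter $C$ denotes positive constants that may depend on $w$ and $c$.

\medskip
(i) {\it Scaling law. Exactly one such process is a translation-covariant function of the past attempts. As $\epsilon\to0$ and $N\epsilon\to\infty$ at fixed shape,
\begin{equation}
\frac{E_D}{2\xi_0}\,(1-\bar M)\ \longrightarrow\ \nu(s)
\label{scaling}
\end{equation}
in mean, for every $s$. The function $\nu$ depends only on $w$ and $c$.}
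\medskip

The Poisson construction is that of Garcia and Kurtz\cite{GK}, but their existence theory needs a summable interaction, and $K$ is not summable. We use instead a logarithmic continuity estimate, in the manner of Yudovich's uniqueness proof for ideal fluids\cite{Yud}. It rests on three properties of the dipolar sum.

First, the Fourier transform of $K1_{|x|>\rho}$ is $4\pi(k_z^2/k^2-\frac13)$ times that of the normalized indicator of $B_\rho$. Let $X$ be a stationary point set or random field, and $\bar X_\rho$ its average over $B_\rho$. The spectral representation of $X$ gives
\begin{equation}
\Big\|\int_{\rho<|y|\le R}K\,dX\Big\|\le\frac{8\pi}{3}\,\|\bar X_\rho-\bar X_R\| .
\label{L2}
\end{equation}
Covariant functions of a Poisson process are ergodic, so $\bar X_R$ converges in mean square to the mean of $X$. Hence the limit in (\ref{field}) exists. Since $\mu_s$ is part of a Poisson set of density $s$,
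\begin{equation}
\Big\|\sum_{y\in\mu_s,\ |y|>\rho}K(y)\Big\|^2\le C(s^2+s\rho^{-3}).
\label{far}
\end{equation}
The sums for differences and derivatives of $\phi_s$ converge absolutely, so $\phi_s$ is harmonic away from $\mu_s$.

Second, let $U$ be an ellipsoid of the sample's shape with the origin in its interior. The function $k=K(1_U-1_{B_1})$ is bounded, and its integral is $c$, by the uniformity of the demagnetizing field. The ergodic theorem gives $R^{-3}\sum_y k(y/R)\to c\nu$. Therefore, in probability,
\begin{equation}
\sum_{y\in\mu\cap RU}K(y)\ \to\ c\nu+\Phi\mu(0).
\label{ell}
\end{equation}

Third, the field of any $n$ dipoles of strengths $\pm1$ exceeds $u$ in modulus on a volume at most $Cn/u$. This is the Calder\'on--Zygmund weak-type inequality\cite{Stein}. It applies to points because a small uniform ball has the same external field as a point. Integration over $0<u<1$ shows that the average of $\min(1,|{\rm field}|)$ over a volume $V$ is at most $C\psi(n/V)$, where
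$$\psi(d)=d\,\ln(e+1/d)$$
is increasing and concave. Now let $\mu,\mu'$ be covariant sets whose symmetric difference has density $d$. Apply the inequality inside a large ball, and use (\ref{ell}) with $c=0$. This gives
\begin{equation}
{\rm Prob}(|\Phi\mu-\Phi\mu'|>u)\le \frac{Cd}{u},\qquad
\langle\min(1,|\Phi\mu-\Phi\mu'|)\rangle\le C\psi(d).
\label{weak}
\end{equation}
Since $1/\psi$ is not integrable at zero, Osgood's lemma applies: a bounded $d\ge0$ with
\begin{equation}
d(s)\le\delta+C\int_0^s\psi(d(s'))\,ds'
\label{osg}
\end{equation}
vanishes if $\delta=0$, and tends to zero as $\delta\to0$.

To construct the process, start from the empty set and accept attempts in iterate $k+1$ according to the field of iterate $k$. Let $d_{kl}(s)\le s$ be the density on which iterates $k$ and $l$ differ. By (\ref{weak}), $d_{k+1,l+1}\le C\int_0^s\psi(d_{kl})$. So $\limsup_{k,l}d_{kl}$ obeys (\ref{osg}) with $\delta=0$, and the iterates converge. By (\ref{weak}) their limit is a solution. The same inequality shows that two solutions coincide.

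For (\ref{scaling}), let $Vd(s)$ be the expected number of attempts in the sample, up to time $s$, that are accepted by just one of the lattice and continuum processes. Then $\dot d$ is at most $C$ times the sample average of $\langle\min(1,|\xi-\phi|)\rangle$. We pass from $\xi$ to $\phi$ in four steps and bound the cost of each in this average.
\begin{enumerate}
\item Dropping $b_x$ costs $o(1)$.
\item Represent each reversed molecule by the last accepted attempt in its cell, and move the field point and the sources to their continuum positions. They move by at most $h=O(\epsilon^{1/3})$. Put $r=h^{1/4}$. With probability $1-O(sr^3)$ no attempt lies within $r$ of the field point, and the more distant ones give an expected error $O(sh/r)$.
\item These representatives differ from the points of $\mu_s$ in the ellipsoid by at most $V[d+s^2\epsilon+o(1)]$ points on average. The term $s^2\epsilon$ counts attempts that share a cell, which covers all flips back. Exchanging the two sets costs $C\psi(d)+o(1)$.
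\item By (\ref{ell}), passing from the field of those points to $\phi$ costs $o(1)$.
\end{enumerate}
Thus (\ref{osg}) holds with $\delta=o(1)$, and $d\to0$. The number of reversed molecules is then $V[\nu+o(1)]$ by the ergodic theorem, which proves (i). The same comparison shows that $\nu$ converges when $w$ converges pointwise with a uniform Lipschitz bound.

We next isolate what factorization leaves out. Until the end of Section 3, $w$ is independent of $s$ and has bounded derivatives of all orders, as in (\ref{lor}). For smooth bounded $F$ define
\begin{align}
{\cal P}_\nu F(u)&=\int dv\,\frac{\gamma\nu/\pi}{(v-c'\nu)^2+\gamma^2\nu^2}\,F(u+v),\\
{\cal C}_s[F]&=\lim_{R\to\infty}\int_{B_R}dy\ {\rm Cov}\big(w(\phi_s(y)),\ F(\phi_s(0)+K(y))-F(\phi_s(0))\big).
\end{align}
Here $\gamma=8\pi^2/3^{5/2}$ and $c'=c-\frac{4\pi}{3}\overline{\Omega\ln|\Omega|}$, the bar denoting an angular average.

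\medskip
(ii) {\it Exact rate equation.}
\begin{equation}
\dot\nu(s)={\cal P}_{\nu(s)}w(0)+\int_0^s{\cal C}_{s'}\big[{\cal P}_{\nu(s)-\nu(s')}w\big]\,ds' .
\label{exact}
\end{equation}

The first term averages the rate over the Lorentzian line of independent dipoles\cite{And}. On its own it is the scaled form of Eq.~(10) of Ref.~\cite{RS}. The second term contains no power of $\epsilon$.

To derive (\ref{exact}), take $F$ bounded along with three derivatives, and write
\begin{equation}
F(u+K(y))-F(u)=K(y)1_{|y|>1}F'(u)+H_y(u),
\label{split}
\end{equation}
where $|H_y|+|H_y'|\le C\min(1,|y|^{-6})$. If the sum in (\ref{field}) is cut off at $R$, then $\phi_s(0)$ has drift $c\dot\nu$ and jumps by $K(y)$ at rate $w(\phi_s(y))\,dy$. By (\ref{split}) and (\ref{L2}) we may let $R\to\infty$ in the resulting equation for $\langle F\rangle$. Separating $w(\phi_s(y))$ into its mean $\dot\nu$ and its fluctuation, we get
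$$\frac{d}{ds}\langle F(\phi_s)\rangle=\dot\nu\,\langle{\cal L}F(\phi_s)\rangle+{\cal C}_s[F],\qquad
{\cal L}F=cF'+\int H_y\,dy .$$
Radial integration gives ${\cal L}e^{iqu}=(-\gamma|q|+ic'q)e^{iqu}$, so ${\cal L}$ generates ${\cal P}_\nu$. Now take $F={\cal P}_{\nu(s)-\nu(s')}w$ at time $s'$. Its explicit time derivative cancels the term in ${\cal L}$, and integration over $0<s'<s$ gives (\ref{exact}).

\section{SHORT TIME DYNAMICS}

Let $\nu_0$ solve the factorized equation $\dot\nu_0={\cal P}_{\nu_0}w(0)$ with $\nu_0(0)=0$. Define the three-molecule integral
\begin{multline}
T(f,g)=\int\!\!\int dx\,dy\,\big[f(K(x-y))-f(0)\big]\\
\times\big[g(K(x)+K(y))-g(K(x))-g(K(y))+g(0)\big].
\label{T}
\end{multline}
If $f$ and $g$ are bounded along with two derivatives, this converges absolutely by Young's inequality, since $\min(1,|K|)\in L^{3/2}$.

\medskip
(iii) {\it Leading correlation correction. As $s\to0$,}
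\begin{equation}
\nu(s)=\nu_0(s)+\tfrac16\,w(0)\,T(w,w)\,s^3+o(s^3).
\label{third}
\end{equation}

Let $\pi_s$ be the Poisson set of attempts up to time $s$ with $v\le w(0)$. For $H$ with $|H|,|H'|\le1$, and fixed $\rho\ge1$, put
$$X_H(y)=\sum_{x\in\pi_s,\ |x-y|\le\rho}\big[H(K(y-x))-H(0)\big].$$
Then $\|X_H\|^2\le Cs+o(s)$, and
\begin{equation}
\|H(\phi_s(y))-H(0)-X_H(y)\|^2\le Cs\rho^{-3}+o(s).
\label{approx}
\end{equation}
Indeed (\ref{far}) bounds the field from beyond $\rho$, and $c\nu=O(s)$. The remaining field gives exactly $X_H$, with two exceptions. Two or more attempts in the ball contribute $O(s^2)$. An attempt on which $\mu_s$ and $\pi_s$ disagree has probability $O(s\psi(s))$, by (\ref{weak}).

By (\ref{split}) and (\ref{L2}), ${\cal C}_s[F]$ is a bilinear form, bounded in mean square, in $w(\phi)$ and in the variables $F'(\phi)$, $H_y(\phi)$. Replacing each of these by its $X$ therefore changes it by at most $Cs\rho^{-3/2}+o(s)$. The covariance of two Poisson sums is the density times the integral of the product of the summands. This yields $w(0)s$ times the integral $T(w,F)$, restricted to $|x|,|x-y|\le\rho$. Letting $s\to0$ and then $\rho\to\infty$, we find
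$${\cal C}_s[F]=w(0)\,T(w,F)\,s+o(s),$$
uniformly for $F$ bounded along with three derivatives. The last term of (\ref{exact}) is thus $\frac12w(0)T(w,w)s^2+o(s^2)$. Since ${\cal P}_\nu w(0)$ is Lipschitz in $\nu$, (\ref{third}) follows.

It remains to show that the correction does not vanish.

\medskip
(iv) {\it Failure of the factorized equation. For the rate (\ref{lor}), $T(w,w)\ne0$ except on a discrete set of values of $A/\xi_0$. Outside this set, $\nu\ne\nu_0$ for every ellipsoid.}
\medskip

We continue $T$ to imaginary amplitude and exhibit a singularity. Write $w=\frac12\sum_\pm(a\pm iu)^{-1/2}(b\pm iu)^{-1/2}$, with $a=1+i\alpha$ and $b=1-i\alpha$. Then $T(w,w)$ is holomorphic in the strip $|{\rm Im}\,\alpha|<1$, so it suffices to show that it is not identically zero there. On the positive imaginary axis, rescaling makes it a positive multiple of $T_\lambda=T(w_\lambda,w_\lambda)$, where
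$$w_\lambda(u)={\rm Re}\,\big[(1+iu)^{-1/2}(1+i\lambda u)^{-1/2}\big],\qquad \lambda=a/b\in(0,1).$$
We shall prove that $\lambda^{5/6}\partial_\lambda^3T_\lambda$ has a nonzero limit as $\lambda\to0$.

Say that $f$ has order $p$ if $|f^{(j)}(u)|\le C(1+|u|)^{p-j}$ for $j\le2$. Let $f$ and $g$ have orders $p$ and $q$, with $0\le p<1\le q$ and $p+q<2$. The first bracket in (\ref{T}) is at most $C\min(|K|,|K|^p)$. For $|v|\le|u|$, the second difference $|g(u+v)-g(u)-g(v)+g(0)|$ is at most $C|uv|$ if $|u|\le1$, and $C|v||u|^{q-1}$ otherwise. In both cases it is at most $C\min(|u|,|u|^{q/2})\min(|v|,|v|^{q/2})$. Now $\min(|K|,|K|^p)\in L^r$ whenever $p<1/r<1$, so Young's inequality bounds $T(f,g)$.

For $0\le\tau\le k+\frac12$, the function $\lambda^\tau\partial_\lambda^kw_\lambda$ has order $k-\frac12-\tau$, uniformly in $\lambda$. Apply this to the terms $T(\partial_\lambda^kw_\lambda,\partial_\lambda^{3-k}w_\lambda)$ with $k=0,1,2$, using $(p,q)=(0,\frac{11}6)$, $(\frac12,1)$ and $(\frac56,1)$ respectively. Each term is $O(\lambda^{-2/3})$, and so is negligible.

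The term $k=3$ equals $\int dz\,\partial_\lambda^3w_\lambda(K(z))\,G_\lambda(z)$, with
$$G_\lambda(z)=\int dx\,\big[w_\lambda(2K(x)+\delta)-w_\lambda(2K(x))\big],$$
$$\delta=K(x+z/2)+K(x-z/2)-2K(x).$$
Here we used that $w_\lambda(K)-1$ is integrable, because $w_\lambda$ is even, and that doubling $K$ doubles its integral.

Let $|z|\le1$. For $|x|>|z|$ we have $|\delta|\le C|z|^2|x|^{-5}$. The inequality $|\delta|>\frac12+|K|$ then forces $|x|\le C|z|^{2/5}$ and $|\Omega|\le C|z|^2/|x|^2$. This region, together with $|x|\le|z|$, has volume $O(|z|^{12/5})$. Elsewhere the integrand is at most $C|z|^2(1+|K|)^{-3/2}|x|^{-5}$. This is integrable, since the angular average of $(1+|K|)^{-3/2}$ is at most $C\min(1,|x|^3)$. Hence $|G_\lambda(z)|\le C|z|^2$, and the bound also holds for $|z|>1$, where $G_\lambda$ is bounded. Dominated convergence gives
$$\lambda^{-2/3}G_\lambda(\lambda^{1/3}\zeta)\to Q(\zeta)=\tfrac14\int dx\,w_0'(2K)\,(\zeta\cdot\nabla)^2K .$$
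Also $\lambda^{5/2}(\partial_\lambda^3w_\lambda)(v/\lambda)$ is bounded by $C\min(1,|v|^{5/2})$, and it tends to $-\frac{15}8\chi(v)$, where $\chi(v)={\rm Re}\,[(iv)^{5/2}(1+iv)^{-7/2}]$. A second use of dominated convergence gives
\begin{equation}
\lambda^{5/6}\,\partial_\lambda^3T_\lambda\to-\tfrac{15}{8}\int d\zeta\,\chi(K(\zeta))\,Q(\zeta).
\label{limit}
\end{equation}

The quadratic form $Q$ is traceless and axially symmetric, so it is proportional to $|\zeta|^2\Omega$. Its coefficient is fixed by the second derivative of $K$ along the easy axis, which is $-24P_4(\cos\theta)/|x|^5$. In polar coordinates, with $t=\cos\theta$ for the rest of this section, (\ref{limit}) becomes a nonzero multiple of the product of
\begin{align*}
I_1&=\int_0^\infty w_0'(v)\,v^{-1/3}dv, &
I_2&=\int_0^\infty\chi(v)\,v^{-8/3}dv,\\
J_1&=\int_0^1P_4(t)\,\frac{{\rm sgn}\,\Omega}{|\Omega|^{2/3}}\,dt, &
J_2&=\int_0^1\Omega\,|\Omega|^{5/3}dt .
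\end{align*}
None of these vanishes.
\begin{itemize}
\item $I_1<0$, because $w_0(\tan\varphi)=\cos^{1/2}\!\varphi\,\cos(\varphi/2)$ is decreasing.
\item Rotating the contour to $v=-iy$ gives $I_2=\cos(5\pi/6)\,B(\frac56,\frac83)$.
\item In $J_2$ the positive part is at most $\int_0^{1/\sqrt3}\Omega\,dt<0.39$. The negative part has modulus at least $\int_{1/\sqrt3}^1t|\Omega|^{8/3}dt=2^{11/3}/22>0.57$.
\item For $J_1$ put $\varpi={\rm sgn}\,\Omega\,|\Omega|^{-2/3}$. The derivatives of $t|\Omega|^{1/3}$ and $t^3|\Omega|^{1/3}$ are $(1-5t^2)\varpi$ and $(3t^2-11t^4)\varpi$. Hence $88J_1=10\cdot2^{1/3}-12\int_0^1\varpi\,dt$. Since $B(\frac12,\frac13)\le5$, we have $\int_0^1\varpi\,dt\le5/(2\sqrt3)-2^{-2/3}<1$. So $J_1>0$.
\end{itemize}
This proves (iv).

\section{DYNAMICS BEYOND THE CROSSOVER}

We turn to large $s$, which still lies in the regime $1-\bar M\ll1$. The rate $w(u,s)$ may again depend on time, and need only be Lipschitz in $u$.

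\medskip
(v) {\it Power laws. There are absolute constants $\beta,\kappa>0$ such that, for $s\ge1$:}
\begin{enumerate}
\item[(a)] {\it If $w\le C(1+|u-h(s)|)^{-\sigma}$ for some function $h$ and some $0<\sigma<\beta$, then $\nu\le Cs^{1/(1+\sigma)}$.}
\item[(b)] {\it If $w\ge C^{-1}(1+|u|)^{-\sigma}$ for some $\sigma>0$, then $\nu\ge C^{-1}s^{1/(1+\sigma)}$.}
\item[(c)] {\it If $w\ge C^{-1}$ for $|u|\le C^{-1}$, then $\nu\ge C^{-1}s^{\kappa}$.}
\end{enumerate}

For an exponential or Lorentzian nuclear line, no bounded drive can therefore sustain the linear law, and the decay never slows to a logarithm. For the Lorentzian line, (b) gives $\nu\ge C^{-1}s^{1/3}$.

The bounds meet for suitable waveforms. Take the bias $A\,{\rm sgn}(\tau)|\tau|^{1/(1-\sigma)}$, with $\tau(t)$ a triangular wave between $\pm1$. After time is rescaled by a multiple of $\alpha^{\sigma-1}$, the cycle-averaged rate tends, as $\alpha\to\infty$, to the convolution of the nuclear line with $|u|^{-\sigma}$. This lies between two multiples of $(1+|u|)^{-\sigma}$. For $\sigma<\beta$ the relaxation exponent in this limit is exactly $1/(1+\sigma)$, strictly between the two exponents of Ref.~\cite{RS}.

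Part (b) is immediate. By (\ref{weak}), $|\phi|\le C\nu$ with probability at least $\frac12$, so $\dot\nu\ge C^{-1}(1+\nu)^{-\sigma}$.

For (a), we show that many flips must occur where the field cannot be flat. Fix a time $S$ with $\nu=\nu(S)>0$, and put $r_m=2^{-m}\nu^{-1/3}$ for integer $m$. A point of $\mu_S$ has class $m$ if its distance to the nearest earlier point lies in $[r_m,2r_m)$. Let $n_m$ be the density of this class, so that $\sum n_m=\nu$.

Points of class at most $m$ are at least $r_m$ apart, so $\sum_{m'\le m}n_{m'}\le C8^m\nu$. Counting pairs of attempts gives $n_m\le CS^2r_m^3$. Hence $2^{m/2}n_m$ attains a maximum. Fix the maximizing $m$ and write $r=r_m$. The first bound puts at least half the points in classes above $-C$, and it follows that
\begin{equation}
n_m\ge C^{-1}2^{-m/2}\nu,\qquad m\ge-C .
\label{class}
\end{equation}

Call a point of class $m$ good if, for every $j\ge0$, at most $L16^j$ points of $\mu_S$ lie within $2^jr$ of it. At most 27 of those neighbours have class $m-j$ or lower. The higher classes have total density at most $C2^{j/2}n_m$, by the choice of $m$. Each of their points is within $2^jr$ of at most $C8^j$ points of class $m$. Counting pairs, we see that the points which are not good have density at most
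$$Cn_m\sum_{j\ge0}\frac{2^{7j/2}}{L16^j-27}\le\frac{n_m}{2},$$
for an absolute constant $L$.

Let ${\cal G}_s$ be the set of positions whose distance to $\mu_s$ lies in $[r,2r)$ and which obey the same bounds on neighbours in $\mu_s$. Every good point was born in this set, so
\begin{equation}
\frac{n_m}{2}\le\int_0^S\big\langle w(\phi_s(0),s)\,1_{0\in{\cal G}_s}\big\rangle\,ds .
\label{good}
\end{equation}

View $\mu_s$ from a position in ${\cal G}_s$, with unit of length $r$ and unit of field $r^{-3}$. There is no point in the open unit ball, at least one in the closed ball of radius 2, and at most $L16^j$ within distance $2^j$. Allowing multiple points, such configurations form a compact family. The sums for derivatives of $\phi$ of order two or more converge uniformly on this family, and each is uniformly bounded on $B_{1/2}$.

The Hessian of $\phi$ is analytic on the connected complement of the points, and it is unbounded near each of them. So its Taylor series at the origin cannot vanish. By compactness there are absolute constants $k_0$, $\delta_0$ and $\rho_0\le\frac12$ such that every configuration has $|\partial_e^k\phi|\ge\delta_0$ on $B_{\rho_0}$, for some direction $e$ and some $2\le k\le k_0$.

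The sublevel set lemma\cite{CCW} states that $|f^{(k)}|\ge\delta_0$ on an interval confines $|f|\le u$ to a set of length at most $C_k(u/\delta_0)^{1/k}$. Apply it along $e$ and put $\beta=1/k_0$. Then $\int_{B_{\rho_0}}|\phi-h|^{-\sigma}\le C$ for every constant $h$, provided $\sigma<\beta$.

Restore the units, and average the integrand of (\ref{good}) over a ball of radius $\rho_0r/2$. This ball meets ${\cal G}_s$ with probability at most $C\nu r^3=C8^{-m}$. When it does, the average of $w$ over it is at most $Cr^{3\sigma}$. Thus $n_m\le CS\,8^{-m(1+\sigma)}\nu^{-\sigma}$. With (\ref{class}) this gives $\nu^{1+\sigma}\le CS$, which is (a).

For (c), we find a resonant surface near an old reversed molecule. With some probability $p>0$, the set $\mu_1$ has a point $y$ in $B_1$. Let $s\ge1$ and $\Lambda=C\nu(s)^2$. For large $C$, the following hold with probability at least $1-p/2$: the ball $B_4$ contains at most $\Lambda$ points, and the part of $\phi_s$ not due to them is bounded by $\Lambda$ on $B_3$, along with its gradient. The count and the gradient are controlled by Markov's inequality. For the value at the origin, use (\ref{weak}) and note that, with high probability, the $O(\nu)$ near points each contribute $O(\nu)$ there. We work on the intersection of the two events.

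Let $n(R)$ count the points of $B_4$ at distance at most $R$ from $y$. For small $\vartheta>0$, let $\rho$ be the largest radius with $n(\rho)\ge2\Lambda\rho^\vartheta$. Then
$$(2\Lambda)^{-1/\vartheta}\le\rho\le2^{-1/\vartheta},\qquad n(R)\le n(\rho)(R/\rho)^\vartheta\quad(R\ge\rho).$$
Put $r=\rho/\vartheta$ and $f(\zeta)=r^3\phi_s(y+r\zeta)/n(\rho)$. The sources of $f$ have total weight 1 within radius $\vartheta$, and additional weight at most $(R/\vartheta)^\vartheta-1$ within radius $R$. The outer part of the field adds at most $\rho^{3-\vartheta}/\vartheta^3$. So as $\vartheta\to0$, $f\to K$ in measure on $\frac12\le|\zeta|\le2$, uniformly in the configuration. Here the additional sources within radius 4 are handled by the weak-type inequality, and the others by direct summation.

Since $K(e_x)>0>K(e_z)$, we can fix an absolute $\vartheta$ such that $f(\zeta)>0>f(\zeta+e_z-e_x)$ for at least half of the $\zeta$ within $\frac1{10}$ of $e_x$. Hence $\phi_s$ changes sign along a family of parallel segments of total cross section at least $r^2/C$. Discard those passing within $\ell=r\Lambda^{-1/2}/C'$ of a point. For large $C'$, half remain. Each contains a zero of $\phi_s$, near which $|\nabla\phi_s|\le C\Lambda\ell^{-4}$. The volume of $B_3$ on which $w\ge C^{-1}$ is therefore at least $r^2\ell^4/(C\Lambda)$. This gives $\dot\nu\ge C^{-1}\Lambda^{-3-6/\vartheta}$, and integration proves (c).

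Our last result shows that correlations persist beyond the crossover. Let $\nu^2g_s(x)$ be the density of ordered pairs of reversed molecules at separation $x$. Independent positions would give $g_s=1$.

\medskip
(vi) {\it Screening sum rule. Suppose that $w$ satisfies the condition in (c) and $w\le Ce^{-|u|/C}$, as for an exponential nuclear line with any bounded drive. Then, as $s\to\infty$,}
\begin{equation}
\lim_{\delta\to0}\lim_{R\to\infty}\int_{\delta<|x|\le R}K(x)\,[g_s(x)-1]\,dx=-c+O(s^{-\kappa}\ln s).
\label{sum}
\end{equation}

The integral of $K$ over the shell vanishes, and each pair is created when its later member appears. So $\nu^2$ times the integral in (\ref{sum}) equals
$$2\int_0^s\Big\langle w(\phi_{s'}(0),s')\sum_{y\in\mu_{s'},\ \delta<|y|\le R}K(y)\Big\rangle\,ds' .$$
The limit $R\to\infty$ exists by (\ref{L2}). The omitted sum over $|y|\le\delta$ vanishes unless $B_\delta$ contains an attempt, an event of probability $O(\delta^3)$. On that event write it as $\phi-c\nu-\sum_{|y|>\delta}K$, and note that $w\,(\phi-c\nu)$ is bounded. The attempts with $\delta<|y|\le1$ are independent of the event and contribute $O(\delta^3\ln\delta^{-1})$. The rest contribute $O(\delta^{3/2})$, by (\ref{far}) and the Schwarz inequality.

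The limit is therefore $2\int_0^s\langle w\phi\rangle\,ds'-c\nu^2$. For any $u>0$ we have $|\langle w\phi\rangle|\le u\dot\nu+Ce^{-u/C}$. Choosing $u=C\ln s$ and using (c) gives (\ref{sum}).

The mean dipolar bias on reversed molecules is thus only $O(\xi_0\ln s)$. Pair correlations cancel the demagnetizing shift $\xi_0c\nu$ that these molecules would otherwise feel.

For experiment, these results confirm the proposal of Ref.~\cite{RS} to extract $\Delta$ from the initial decay. For the rate (\ref{lor}), ${\cal P}_\nu w(0)={\rm Re}\,[(1+\gamma\nu+ic'\nu)^2+\alpha^2]^{-1/2}$, and in the scaling limit
\begin{equation}
1-\bar M=\frac{2\Delta^2t}{\sqrt{A^2+\xi_0^2}}\left[1-\frac{\gamma E_D\,\xi_0\,\Delta^2t}{2(A^2+\xi_0^2)^{3/2}}+O(t^2)\right].
\end{equation}
Both displayed terms are exact and independent of shape. By (iv), fits that extend into the crossover need the correlation term of (\ref{exact}).

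We have not proved that $\nu\propto\sqrt s$ for a sinusoidal drive, and we have not evaluated $\beta$, $\kappa$ or the size of $T$. The bound (a) stops short of the square root because we do not exclude that most flips occur near degenerate critical points of the dipolar field. The scaling law does offer a test of the exponent. If $\nu\propto s^p$, then at fixed $t$, $\Delta$ and $w$ the decay varies as $\xi_0^{1-2p}$, so the width of the window drops out only for $p=\frac12$.

\begin{thebibliography}{99}

\bibitem{San} C. Sangregorio, T. Ohm, C. Paulsen, R. Sessoli and D. Gatteschi, Phys. Rev. Lett. {\bf 78}, 4645 (1997).
\bibitem{Ohm} T. Ohm, C. Sangregorio and C. Paulsen, Eur. Phys. J. B {\bf 6}, 195 (1998).
\bibitem{PS} N.V. Prokof'ev and P.C.E. Stamp, Phys. Rev. Lett. {\bf 80}, 5794 (1998).
\bibitem{RS} G. Rose and P.C.E. Stamp, ``Short Time Quantum AC Response of a System of Nanomagnets'', cond-mat/9810350.
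\bibitem{Cuc} A. Cuccoli, A. Fort, A. Rettori, E. Adam and J. Villain, cond-mat/9905273.
\bibitem{VG} A. Vijayaraghavan and A. Garg, arXiv:1110.1899.
\bibitem{FA} J.F. Fern\'andez and J.J. Alonso, cond-mat/0508547.
\bibitem{LVG} E. Lenferink, A. Vijayaraghavan and A. Garg, arXiv:1212.5292.
\bibitem{GK} N.L. Garcia and T.G. Kurtz, ``Spatial birth and death processes as solutions of stochastic equations'', math/0605620.
\bibitem{Yud} V.I. Yudovich, USSR Comput. Math. Math. Phys. {\bf 3}, 1407 (1963).
\bibitem{Stein} E.M. Stein, {\it Singular Integrals and Differentiability Properties of Functions} (Princeton, 1970), Ch. II.
\bibitem{And} P.W. Anderson, Phys. Rev. {\bf 82}, 342 (1951); J.R. Klauder and P.W. Anderson, Phys. Rev. {\bf 125}, 912 (1962).
\bibitem{CCW} A. Carbery, M. Christ and J. Wright, J. Amer. Math. Soc. {\bf 12}, 981 (1999).

\end{thebibliography}
\end{document}
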